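\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{On the critical edge regime for a chain of weakly coupled Gaussian Unitary Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it 2020 Mathematics Subject Classification.} Primary 60B20; Secondary 15B52}

\begin{abstract}
We study a chain of $D$ independent $n\times n$ GUE matrices in which neighbours are coupled by Gaussian blocks
(the Wegner orbital model). For fixed $D$, its edge statistics pass from those of $D$ independent ensembles to those
of a single one when the relative variance of the coupling is of order $n^{-1/3}$. We find the limiting law of the
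largest eigenvalue, and of the $k$-th largest one, in this critical regime. It is given by a Fredholm determinant
whose kernel is the Airy kernel with its two Airy functions replaced by two $D$-fold contour integrals.
We show that the law interpolates between a power of the Tracy--Widom law and the Tracy--Widom law, and that it
persists for a class of non-Gaussian entries.
\end{abstract}

\section{Introduction}
Fix $D\ge2$ and consider the hermitian $Dn\times Dn$ matrix
\begin{equation}\label{H}
H_n=\begin{pmatrix}
V_1&T_1&&\\
T_1^*&V_2&\ddots&\\
&\ddots&\ddots&T_{D-1}\\
&&T_{D-1}^*&V_D
\end{pmatrix}
\end{equation}
with $n\times n$ blocks. If the index $j$ lies in block $x$ and the index $k$ in block $x'$, then
\begin{equation}\label{W}
(H_n)_{jk}=(J_{xx'}/n)^{1/2}\,W_{jk}.
\end{equation}
Here $W_{jk}=\overline{W_{kj}}$, $j\le k$, are independent standard Gaussian variables, real for $j=k$ and complex
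for $j<k$, and $J$ is the symmetric tridiagonal matrix with
\begin{equation}\label{J}
J_{x,x+1}=\sigma_x\ge0,\qquad J_{xx}=1-\sigma_{x-1}-\sigma_x>0,\qquad \sigma_0=\sigma_D=0.
\end{equation}
Thus the $V_x$ belong to the Gaussian Unitary Ensemble (GUE) and the $T_x$ are Ginibre matrices. This is the orbital
model of Wegner \cite{We} on a segment. For $D=2$ it is also the standard model of a chaotic quantum system with a
weakly broken symmetry \cite{GW,Pa}. Denote the eigenvalues of $H_n$ by $\lambda_1\ge\lambda_2\ge\dots$.

The global regime does not depend on the coupling. Since the rows of $J$ sum to one, the normalized counting measure
of the eigenvalues converges to the semicircle law on $[-2,2]$.

The local regime does depend on it. For very small $\sigma_x$ the spectrum is a superposition of $D$ independent
spectra, and for large $\sigma_x$ the matrix behaves as one GUE. In the bulk this transition was studied in
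\cite{GW,Pa,SYY}. At the edge it was located by Fan, Stone, Yang and Yin \cite{FSYY}, for Wigner blocks placed on a
cycle and coupled by a deterministic matrix of small norm. They obtained the Tracy--Widom law \cite{TW} when the
Hilbert--Schmidt norm of the coupling exceeds $n^{1/3+\varepsilon}$, and the statistics of independent blocks when it is
below $n^{1/3-\varepsilon}$. In terms of (\ref{J}), the critical regime is therefore
\begin{equation}\label{crit}
\sigma_x=t_xn^{-1/3},\qquad t_1,\dots,t_{D-1}>0,\qquad t_0=t_D=0.
\end{equation}
For the Wegner model, Liu and Zou proved the Tracy--Widom law when $\sigma_x\gg n^{-1/3}$ \cite{LZ1}.
In \cite{LZ2} they reached the critical regime for a homogeneous version of the model, which is (\ref{H}) if $D=2$.
Developing the moment method of Sodin \cite{So}, they showed that the rescaled correlation measures converge. Their
limit is described by integral transforms of the correlation measures, given as infinite sums over diagrams. As far as we know,
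no closed formula for the critical law of the largest eigenvalue has been found, even for two blocks.

In this paper we find such a formula for every $D$ and all couplings (\ref{crit}).

It is convenient to give each block its own threshold. For $\mathbf s=(s_1,\dots,s_D)\in\mathbb R^D$ put
$E_x=2+s_xn^{-2/3}$, and let $\cN_n(\mathbf s)$ be the number of positive eigenvalues of
$H_n-\mathrm{diag}(E_1I_n,\dots,E_DI_n)$. When all $s_x$ are equal to $s$ we write $s$ for $\mathbf s$, so that
$\cN_n(s)$ counts the eigenvalues of $H_n$ above $2+sn^{-2/3}$.

Introduce the phase function
\begin{equation}\label{S}
S(u)=\sum_{x=1}^D\Big(\frac{u_x^3}{3}-s_xu_x\Big)+\frac12\sum_{x=1}^{D-1}t_x(u_x-u_{x+1})^2
\end{equation}
and the integrals
\begin{align}
\Phi(a,b)&=\frac1{(2\pi i)^D}\int_{(1+i\mathbb R)^D}e^{S(u)-au_1-bu_D}\,du,\label{Phi}\\
\Psi(a,b)&=\frac{t_1\cdots t_{D-1}}{\pi}\,\Im\int_{\Gamma^D}e^{-S(v)+av_1+bv_D}\,dv.\label{Psi}
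\end{align}
The vertical lines are oriented upwards. The contour $\Gamma$ comes from infinity to $0$ along the ray
$\arg v=-2\pi/3$ and then follows the positive half-axis. Both integrals converge absolutely. Set
\begin{equation}\label{K}
K(b,b')=\int_0^\infty\Phi(a,b)\Psi(a,b')\,da,\qquad b,b'\ge0,
\end{equation}
and define the Fredholm determinant $\det(1+(w-1)K)$ on $(0,\infty)$ by its series
\begin{equation}\label{Det}
\cD(w,\mathbf s)=1+\sum_{l=1}^\infty\frac{(w-1)^l}{l!}\int_{(0,\infty)^l}\det\{K(b_i,b_j)\}_{i,j=1}^l\,db .
\end{equation}

Our results are the following two theorems.

\begin{theorem}\label{thm:1}
Let $H_n$ be given by (\ref{H})--(\ref{crit}) with $n$-independent $D$ and $t_x$. Then:

(1) the integral (\ref{K}) and the series (\ref{Det}) converge absolutely, $\cD(w,\mathbf s)$ is entire in $w$ and
continuous in $\mathbf s$, and
\begin{equation}\label{main}
\lim_{n\to\infty}\E\{w^{\cN_n(\mathbf s)}\}=\cD(w,\mathbf s),\qquad |w|\le1,\quad \mathbf s\in\mathbb R^D;
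\end{equation}

(2) for every $k\ge1$ and $s\in\mathbb R$
\begin{equation}\label{Fk}
\lim_{n\to\infty}\mathbf P\{n^{2/3}(\lambda_k-2)\le s\}=F^{(k)}(s):=
\sum_{j=0}^{k-1}\frac1{j!}\,\partial_w^j\cD(0,s).
\end{equation}
In particular, the limiting law of the largest eigenvalue is $\det(1-K)$.
\end{theorem}

\textit{Remarks}

1. For $D=1$ both (\ref{Phi}) and (\ref{Psi}) equal $Ai(s+a+b)$. Then $K$ is the Airy kernel shifted by $s$, and
(\ref{main}) is the formula of \cite{TW}. We denote this case of (\ref{Det}) by $\cD_{Ai}(w,s)$.

2. The theorem does not say that the eigenvalues of $H_n$ form a determinantal process. The function $K$ is the
limiting correlation kernel of a Schur complement of $H_n$, and this complement changes with the threshold.

\begin{theorem}\label{thm:2}
(1) Each $F^{(k)}$ is a continuous probability distribution function.

(2) For $|w|\le1$ and $s\in\mathbb R$
\begin{equation}\label{limits}
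\lim_{\max t_x\to0}\cD(w,s)=\cD_{Ai}(w,s)^D,\qquad
\lim_{\min t_x\to\infty}\cD(w,s)=\cD_{Ai}(w,D^{2/3}s),
\end{equation}
where $x$ runs over $1,\dots,D-1$.

(3) Relation (\ref{Fk}) remains true if the independent variables $W_{jk}$, $j\le k$, are not Gaussian but satisfy
$\E|W_{jk}|^2=1$ and, for all integers $l,l'\ge0$,
\begin{equation}\label{dom}
\begin{array}{lll}
\E\{W_{jk}^l\overline{W_{jk}}^{\,l'}\}=0\ \ (l\ne l'),\quad&\E|W_{jk}|^{2l}\le l!,& j<k,\\[3pt]
\E\{W_{jj}^{2l+1}\}=0,&\E\{W_{jj}^{2l}\}\le(2l-1)!!.&
\end{array}
\end{equation}
\end{theorem}

\textit{Remarks}

1. Conditions (\ref{dom}) hold, for example, if the diagonal entries are random signs and the others are uniform on
the unit circle or on the disc of radius $\sqrt2$.

2. The proof of Theorem \ref{thm:1} uses the unitary symmetry and the order of the blocks along a segment. We do not
treat real symmetric blocks, deterministic couplings, or cycles of length $D\ge3$.

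\medskip

Theorem \ref{thm:1} is proved in Section 2, its auxiliary statements in Section 3, and Theorem~\ref{thm:2} in Section 4.
We first show that the successive Schur complements of $H_n$ are polynomial ensembles. That such ensembles are stable
under sums and products of random matrices is known from \cite{CKW,FIL,Ki,KR}, and we use the Fourier approach of
\cite{Ki,KR}. A related free fermion structure occurs for the Schr\"odinger operator with matrix white noise
potential (see \cite{Fy} and the references there). The resulting pairs of integrals resemble the dual integrals of
the supersymmetric method \cite{DPS}. We estimate them on contours chosen from the phase function at finite $n$, as is
done for the deformed GUE in \cite{Sh}. The main difficulty is that the two integrals can be exponentially large or
small, so that they have to be compared with each other uniformly in their arguments.

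The letters $C$ and $c$ stand for positive constants that do not depend on $n$ and may change from line to line. In
Sections 2 and 3 they depend only on $D$, the $t_x$ and an upper bound for $\max|s_x|$. We assume throughout that $n$ is
large enough. For a vector $u$ we write $|u|=\max_x|u_x|$.

\section{The proof of Theorem \ref{thm:1}}
Define the Schur complements
\begin{equation}\label{Y}
Y_1=V_1-E_1,\qquad Y_{x+1}=V_{x+1}-E_{x+1}-T_x^*Y_x^{-1}T_x .
\end{equation}
Each $Y_x$ has a density, so it is invertible almost surely. Block elimination shows that
$H_n-\mathrm{diag}(E_xI_n)$ is congruent to $Y_1\oplus\dots\oplus Y_D$. Hence
\begin{equation}\label{inertia}
\cN_n(\mathbf s)=\sum_{x=1}^D\sharp\{\hbox{positive eigenvalues of }Y_x\}.
\end{equation}
For $1\le p\le q\le D$ we write $d=q-p+1$, $z=(z_p,\dots,z_q)$ and
\[
\mathcal E_{pq}(z)=\exp\Big\{n\sum_{x=p}^qE_xz_x-\frac n2\sum_{x,x'=p}^qJ_{xx'}z_xz_{x'}\Big\}\prod_{x=p}^qz_x^{-n}.
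\]

\begin{proposition}\label{p:det}
The eigenvalues of $Y_q$ form a determinantal process with the kernel
\begin{equation}\label{Kq}
K_q(y,y')=\sum_{p=1}^q\sum_{k=1}^nP_{pq}^k(y)Q_{pq}^k(y'),
\end{equation}
where
\begin{align}
P_{pq}^k(y)&=\frac1{(2\pi i)^d}\oint\mathcal E_{pq}(z)\,z_p^{k-1}e^{nyz_q}\,dz,\label{P}\\
Q_{pq}^k(y)&=\frac n\pi\prod_{x=p}^{q-1}(n\sigma_x)\;\Im\int_{(0,i\infty)^d}
\mathcal E_{pq}(z)^{-1}z_p^{-k}e^{-nyz_q}\,dz .\label{Q}
\end{align}
In (\ref{P}) each $z_x$ runs counterclockwise over a circle of arbitrary radius centered at $0$.
\end{proposition}

The proposition and the two lemmas below are proved in Section 3. Put $\rho=n^{1/3}$ and change variables by
\begin{equation}\label{scale}
z_x=1-u_x/\rho,\qquad a=k/\rho,\qquad b=\rho^2y+t_q\rho .
\end{equation}
Let
\begin{gather*}
\ell(u)=-\rho\log(1-u/\rho),\qquad
f(u)=\rho^2\Big(\ell(u)-u-\frac{u^2}{2\rho}\Big),\\
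g_x(u)=f(u)+(t_{x-1}+t_x)\frac{u^2}2-s_xu .
\end{gather*}
Note that $f'(u)=u^2/(1-u/\rho)$. On the interval $I=[0,\rho)$ we have $f(u)\ge u^3/3$ and $\ell'(u)\ge1$.

If we agree that $z_{p-1}=z_{q+1}=0$, then
\[
\sum_{x,x'=p}^qJ_{xx'}z_xz_{x'}=\sum_{x=p}^qz_x^2-\sum_{x=p-1}^q\sigma_x(z_x-z_{x+1})^2 .
\]
Also $n(2z_x-\log z_x-z_x^2/2)=3n/2+f(u_x)$. Therefore
\begin{equation}\label{ES}
\mathcal E_{pq}(z)\,z_p^ke^{nyz_q}=A_{pq}\,e^{ny}\exp\{S_{pq}(u;a,b)\},
\end{equation}
where $A_{pq}>0$ does not depend on $u,k,y$, and
\begin{equation}\label{Spq}
S_{pq}(u;a,b)=\sum_{x=p}^qg_x(u_x)-\sum_{x=p}^{q-1}t_xu_xu_{x+1}-t_{p-1}\rho u_p-a\ell(u_p)-bu_q .
\end{equation}

The integrand of (\ref{Q}) is a polynomial times the exponential of a quadratic function. We move its contours, one at
a time, to $[0,1]\cup(1+e^{i\pi/3}\mathbb R_+)$. This is allowed because $\Re z_x^2\le C-|z_x|^2/4$ on and between the two
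contours, while $\sigma_x\to0$. Under (\ref{scale}), with the orientation reversed, the new contour becomes the
part $\Gamma_n$ of $\Gamma$ formed by the ray $\arg v=-2\pi/3$ and the interval $I$. Set
\begin{align}
\Phi_{pq}(a,b)&=\Big(\frac\rho{2\pi i}\Big)^d\oint e^{S_{pq}(u;a,b)}\,\frac{dz}{z_p},\label{Phin}\\
\Psi_{pq}(a,b)&=\frac{t_p\cdots t_{q-1}}\pi\,\Im\int_{\Gamma_n^d}e^{-S_{pq}(v;a,b)}\,dv .\label{Psin}
\end{align}
Then $P_{pq}^k=A_{pq}e^{ny}\rho^{-d}\Phi_{pq}$ and $Q_{pq}^k=A_{pq}^{-1}e^{-ny}\rho^{d+1}\Psi_{pq}$. The factor
$e^{n(y-y')}$ does not affect determinants, and $dy=\rho^{-2}db$. Thus, in the variable $b$, the eigenvalues of $Y_q$
have the kernel
\begin{equation}\label{cK}
\cK_q=\sum_{p=1}^q\cK_{pq},\qquad
\cK_{pq}(b,b')=\frac1\rho\sum_{k=1}^n\Phi_{pq}(k/\rho,b)\Psi_{pq}(k/\rho,b').
\end{equation}
We will study it on the intervals
\[
U_q=[t_q\rho-1,\,n^3]\quad(q<D),\qquad U_D=[0,n^3].
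\]

The first lemma bounds both integrals by the values of the phase at real points. For $v\in\Gamma_n^d$ let
$v^\circ\in I^d$ be obtained from $v$ by replacing every non-real coordinate with $0$.

\begin{lemma}\label{l:cont}
Let $a=k/\rho$ with $1\le k\le n$, let $b\in U_q$, and abbreviate $S_{pq}(u)=S_{pq}(u;a,b)$.

(i) If $m\in[1,\rho)^d$, $r_x=1-m_x/\rho$ and $z_x=r_xe^{i\theta_x}$, then
\begin{equation}\label{circ}
\Re S_{pq}(u)\le S_{pq}(m)-\rho^2\sum_xr_x(1-\cos\theta_x).
\end{equation}
Moreover, for every $m\in I^d$
\begin{equation}\label{Phib}
|\Phi_{pq}(a,b)|\le C(1+|m|)^De^{S_{pq}(m)} .
\end{equation}

(ii) For $v\in\Gamma_n^d$ we have $\Re S_{pq}(v)\ge S_{pq}(v^\circ)+|v-v^\circ|^2-C$.
\end{lemma}

The integral over $I^d$ is real and does not contribute to (\ref{Psin}). So only the points $v^\circ$ with a zero
coordinate matter there, whereas $m$ in (\ref{Phib}) is arbitrary. The next lemma measures what this freedom gives.

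\begin{lemma}\label{l:gain}
Let $\kappa=2^{-D}/9$, $a\in[0,\rho^2]$, $b\in[0,n^3]$, and let $v\in I^d$ have a zero coordinate. Then there is
$m\in I^d$ such that
\[
S_{pq}(m;a,b)+D\log(1+|m|)\le S_{pq}(v;a,b)-c\,(|v|+a+b+t_{p-1}\rho)^\kappa+C .
\]
\end{lemma}

We now separate the variables $a$ and $b$. Fix $q$ and define
\begin{align*}
\alpha_p(a)&=\inf_{m\in I^d}\{S_{pq}(m;a,0)+D\log(1+|m|)\},\\
\beta(b)&=\inf_{m\in I^q}\{S_{1q}(m;0,b)+D\log(1+|m|)\}.
\end{align*}
These are finite, since $f-a\ell$ is bounded below on $I$ for $a\le\rho^2$. We claim that for $a,b$ as in Lemma \ref{l:cont}
\begin{align}
|\Phi_{pq}(a,b)|&\le C\exp\{\alpha_p(a)+\beta(b)\},\label{B1}\\
|\Psi_{pq}(a,b)|&\le C\exp\{-\alpha_p(a)-\beta(b)-c\,(a^\kappa+b^\kappa+(t_{p-1}\rho)^\kappa)\}.\label{B2}
\end{align}

To get (\ref{B1}), take $m=(m_p,\dots,m_q)\in I^d$ and $m'=(m'_1,\dots,m'_q)\in I^q$. Put $m_x=\rho$ for $x<p$, and let
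$m^+_x=\max(m_x,m'_x)$, $m^-_x=\min(m_x,m'_x)$. Then
\begin{equation}\label{sub}
S_{pq}(m^+;a,b)+S_{1q}(m^-;0,0)\le S_{pq}(m;a,0)+S_{1q}(m';0,b).
\end{equation}
Indeed, the terms with $g_x$ are the same on both sides, and so are the products over the bonds $(x,x+1)$ with $x<p-1$.
For the other bonds, including the term $t_{p-1}\rho u_p$, we use the rearrangement inequality
\[
m_x^+m_{x+1}^++m_x^-m_{x+1}^-\ge m_xm_{x+1}+m'_xm'_{x+1}.
\]
Finally, $a\ell(m_p^+)\ge a\ell(m_p)$ and $bm_q^+\ge bm'_q$. This proves (\ref{sub}). Since $f(u)\ge u^3/3$, we have
$S_{1q}(m^-;0,0)\ge-C$. Apply (\ref{Phib}) at the point $(m_p^+,\dots,m_q^+)$, whose norm is at most $\max(|m|,|m'|)$,
and take the infimum over $m$ and $m'$. The result is (\ref{B1}).

To get (\ref{B2}), take $v\in\Gamma_n^d\setminus I^d$ and choose $x$ with $v^\circ_x=0$. Let $v'\in I^d$ agree with
$v^\circ$ at the sites to the left of $x$ and vanish at the other sites. Let $v''\in I^q$ agree with $v^\circ$ at the sites to the
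right of $x$ and vanish at the other sites. The zero at $x$ cuts the chain, so
\[
S_{pq}(v^\circ;a,b)=S_{pq}(v';a,0)+S_{1q}(v'';0,b).
\]
Lemma \ref{l:gain}, applied to both terms, gives
\[
S_{pq}(v^\circ;a,b)\ge\alpha_p(a)+\beta(b)+c\,(|v^\circ|^\kappa+a^\kappa+b^\kappa+(t_{p-1}\rho)^\kappa)-C .
\]
The function $\exp\{-c|v^\circ|^\kappa-|v-v^\circ|^2\}$ is integrable over $\Gamma^d$, so (\ref{B2}) follows from
Lemma \ref{l:cont}(ii).

In the product of (\ref{B1}) and (\ref{B2}) the function $\alpha_p$ cancels. Since
$\rho^{-1}\sum_{k\ge1}e^{-c(k/\rho)^\kappa}\le C$, we obtain
\begin{equation}\label{Kb}
|\cK_{pq}(b,b')|\le Ce^{\beta(b)-\beta(b')}\exp\{-c\,(b')^\kappa-c\,(t_{p-1}\rho)^\kappa\},\qquad b,b'\in U_q .
\end{equation}
The function $\beta$ does not depend on $p$, so it drops out of the determinants of $\cK_q$. By Hadamard's inequality,
\begin{equation}\label{Had}
\big|\det\{\cK_q(b_i,b_j)\}_{i,j=1}^l\big|\le C^ll^{l/2}\prod_{j=1}^le^{-cb_j^\kappa},\qquad b_j\in U_q .
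\end{equation}

Next we show that only the last term of (\ref{inertia}) survives. Let $M_q$ be the number of eigenvalues $y$ of $Y_q$
with $\rho^2y+t_q\rho\in U_q$. For $q<D$, (\ref{Had}) with $l=1$ gives $\E M_q\le Ce^{-c\rho^\kappa}$. Hence, by the
standard norm bounds for Gaussian matrices, the event
\[
\Omega_n=\{M_1=\dots=M_{D-1}=0,\ \ \|V_x\|\le3,\ \|T_x\|\le3\ \hbox{ for all }x\}
\]
has probability tending to one. We argue by induction on this event. If $q=1$, or if $Y_{q-1}\le-\rho^{-2}$, then
(\ref{Y}) gives $Y_q\le3+9\rho^2$. So no rescaled eigenvalue of $Y_q$ lies to the right of $U_q$. For $q<D$ this and
$M_q=0$ imply $Y_q\le-\rho^{-2}$. It follows that $\cN_n(\mathbf s)=M_D$ almost surely on $\Omega_n$. Thus for $|w|\le1$
\begin{equation}\label{series}
\E\{w^{\cN_n(\mathbf s)}\}=1+\sum_{l=1}^\infty\frac{(w-1)^l}{l!}\int_{U_D^l}\det\{\cK_D(b_i,b_j)\}_{i,j=1}^l\,db+o(1).
\end{equation}

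It remains to find the limit of $\cK_D$. Fix $b,b'\ge0$. The values $\beta(b)$ and $\beta(b')$ are bounded uniformly
in $n$, because $f(u)\ge u^3/3$ and $S_{1D}(0;0,b)=0$. By (\ref{Kb}), $\cK_{pD}(b,b')\to0$ for $p>1$.

Let $p=1$ and $a_n=k_n/\rho\to a$. Then, for each fixed $u$,
\[
S_{1D}(u;a_n,b)\to S(u)-au_1-bu_D .
\]
In (\ref{Phin}) take $z_x=(1-1/\rho)e^{-i\eta_x/\rho}$, $|\eta_x|\le\pi\rho$. Then $u_x\to1+i\eta_x$, and by (\ref{circ})
the integrand is bounded by $C(a,b)e^{-c|\eta|^2}$. Hence $\Phi_{1D}(a_n,b)\to\Phi(a,b)$. For (\ref{Psin}) an integrable
bound follows from Lemma \ref{l:cont}(ii) and the inequality
\[
f(u)-a_n\ell(u)=\Big(1-\frac{a_n}{\rho^2}\Big)f(u)-a_n\Big(u+\frac{u^2}{2\rho}\Big)\ge\frac{u^3}6-2a_nu,\qquad u\in I .
\]
Hence $\Psi_{1D}(a_n,b')\to\Psi(a,b')$. By (\ref{B1}) and (\ref{B2}), the terms of the Riemann sum (\ref{cK}) are bounded
by $C(b,b')e^{-ca^\kappa}$. We conclude that (\ref{K}) converges absolutely and
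\[
\lim_{n\to\infty}\cK_D(b,b')=K(b,b').
\]

The bound (\ref{Had}) now passes to $K$. So (\ref{Det}) converges absolutely for all $w$, and (\ref{main}) follows from
(\ref{series}) by dominated convergence. All the bounds are uniform for $\mathbf s$ in a compact set, which gives the
continuity of $\cD$. Finally, convergence of generating functions implies convergence of their coefficients, and
$n^{2/3}(\lambda_k-2)\le s$ means that $\cN_n(s)\le k-1$. This gives (\ref{Fk}). $\quad\Box$

\section{Proof of auxiliary statements for Theorem \ref{thm:1}}
\textbf{Proof of Proposition \ref{p:det}.}

Let $\mathcal P$ be the space of real polynomials of degree less than $n$. Let $\mathcal Q$ be the space of smooth real
functions that are $O(|y|^{-n-1})$ at infinity together with each of their derivatives. For $Q\in\mathcal Q$ put
\begin{equation}\label{FT}
\widehat Q(z)=\int e^{nzy}Q(y)\,dy\quad(z\in i\mathbb R),\quad\hbox{so that}\quad
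Q(y)=\frac n\pi\Im\int_0^{i\infty}e^{-nzy}\widehat Q(z)\,dz .
\end{equation}
Write $\Delta$ for the Vandermonde determinant. A unitarily invariant hermitian matrix $Y$ is called a polynomial
ensemble with weights $Q_1,\dots,Q_n\in\mathcal Q$ if the density of its eigenvalues is proportional to
$\Delta(y)\det\{Q_k(y_j)\}$. If $P_1,\dots,P_n\in\mathcal P$ satisfy $\int P_jQ_k=\delta_{jk}$, then the eigenvalues
form a determinantal process with the kernel $\sum_kP_k\otimes Q_k$ \cite{Bo}. By a linear change of the weights, which
preserves the kernel, we can make $\{P_k\}$ any prescribed basis of $\mathcal P$.

We use the following criterion (cf. \cite{KR}). A unitarily invariant $Y$ has the weights $Q_k$ if
\begin{equation}\label{criterion}
\E\{e^{n\Tr ZY}\}=\mathrm{const}\cdot\frac{\det\{\widehat Q_k(z_j)\}}{\Delta(z)},\qquad
Z=\mathrm{diag}(z_1,\dots,z_n),\quad z_j\in i\mathbb R .
\end{equation}
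Indeed, consider the finite unitarily invariant signed measure with eigenvalue density $\Delta(y)\det\{Q_k(y_j)\}$.
By the Harish-Chandra--Itzykson--Zuber formula, the average of $e^{n\Tr ZY}$ over an orbit is a nonzero constant times
$\det\{e^{nz_jy_k}\}/(\Delta(z)\Delta(y))$. By the Andr\'eief identity, the Fourier transform of this measure is then a
nonzero multiple of $\det\{\widehat Q_k(z_j)\}/\Delta(z)$. The criterion follows from the uniqueness theorem for Fourier transforms.

We proceed by induction on $q$. Put $\omega(z)=\exp\{n(J_{qq}z^2/2-E_qz)\}$ and abbreviate $P_k^0=P_{qq}^k$,
$Q_k^0=Q_{qq}^k$. Then $\widehat{Q^0_k}(z)=\omega(z)z^{n-k}$, and $P_j^0(y)$ is the coefficient of $z^{n-j}$ in
$e^{nzy}/\omega(z)$. Hence for any $Q\in\mathcal Q$
\begin{equation}\label{coef}
\int P_j^0Q=\hbox{the Taylor coefficient of $z^{n-j}$ in }\widehat Q(z)/\omega(z).
\end{equation}
For $q=1$ we have $\E e^{n\Tr ZY_1}=\prod_j\omega(z_j)=\pm\det\{\widehat{Q^0_k}(z_j)\}/\Delta(z)$. Together with
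(\ref{coef}), this gives (\ref{Kq}).

Let $q>1$ and $\sigma=\sigma_{q-1}$. Suppose that $Y_{q-1}$ is a polynomial ensemble with the kernel
$K_{q-1}=\sum_kP_k\otimes Q_k$, where we choose $P_k(y)=(-y/\sigma)^{k-1}$. The matrix $Y_q$ is unitarily invariant.
Given the eigenvalues $y_l$ of $Y_{q-1}$, integration over $V_q$ and $T_{q-1}$ and the Cauchy determinant formula give
\[
\E\{e^{n\Tr ZY_q}\mid Y_{q-1}\}=\prod_j\omega(z_j)\prod_{j,l}\frac{y_l}{y_l+\sigma z_j}
=\frac{\prod_j\omega(z_j)}{\Delta(y)\Delta(\sigma z)}\det\Big\{\frac{y_l^n}{y_l+\sigma z_j}\Big\}.
\]
The factor $\Delta(y)$ cancels against the density of the $y_l$. By the Andr\'eief identity, (\ref{criterion}) holds for
$Y_q$ with $\widehat Q_k$ replaced by
\begin{equation}\label{new}
(-\sigma)^{1-n}\omega(z)\int\frac{y^nQ_k(y)}{y+\sigma z}\,dy
=\omega(z)\Big(z^{n-k}-\sigma z^n\int\frac{Q_k(y)\,dy}{y+\sigma z}\Big).
\end{equation}
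Here we used $\int P_jQ_k=\delta_{jk}$ and the identity
\[
(-\sigma)^{1-n}\frac{y^n}{y+\sigma z}=\sum_{j=1}^nP_j(y)z^{n-j}-\frac{\sigma z^n}{y+\sigma z}.
\]
For $Q\in\mathcal Q$ define $\mathcal BQ$ through its transform: for $z\in i\mathbb R$ with $\pm\Im z>0$,
\begin{equation}\label{B}
\widehat{\mathcal BQ}(z)=-\sigma\,\omega(z)z^n\int\frac{Q(y)\,dy}{y+\sigma z}
=n\sigma\,\omega(z)z^n\int_0^{\pm i\infty}e^{n\sigma\zeta z}\,\widehat Q(\zeta)\,d\zeta .
\end{equation}
Since $\widehat Q$ decreases rapidly, the last integral is smooth on each closed half-axis and has bounded derivatives
there. So (\ref{B}) is piecewise smooth with Gaussian decay, and its derivatives of order less than $n$ are continuous and
vanish at $0$. Integrating by parts $n+1$ times in the inversion formula, we see that $\mathcal BQ\in\mathcal Q$.

Thus $Y_q$ is a polynomial ensemble with the weights $Q^0_k+\mathcal BQ_k$. By (\ref{coef}) and (\ref{new}) they are
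biorthogonal to the $P_j^0$. Moreover, $P_k^0=\mathcal AP_k$, where
\[
(\mathcal AP)(y)=\frac1{2\pi i}\oint\frac{e^{nzy}}{\omega(z)z^n}\,P(-\sigma z)\,dz .
\]
Therefore
\[
K_q=\sum_{k=1}^nP_k^0\otimes Q_k^0+(\mathcal A\otimes\mathcal B)K_{q-1}.
\]
The definition of $\mathcal A$ gives $\mathcal AP_{p,q-1}^k=P_{pq}^k$. Formulas (\ref{B}) and (\ref{FT}) give
$\mathcal BQ_{p,q-1}^k=Q_{pq}^k$. This proves (\ref{Kq}). $\quad\Box$

\medskip
\textbf{Proof of Lemma \ref{l:cont}.}

(i) We use (\ref{ES}). The powers of $z_x$ have constant modulus on the circles. Put $E'_x=E_x$ for $x<q$ and
$E'_q=E_q+y$. Since $b\in U_q$, we have $y\ge-\rho^{-2}$, and so $E'_x\ge2-C\rho^{-2}$. The inequality
\[
1-\cos(\theta+\theta')\le2(1-\cos\theta)+2(1-\cos\theta')
\]
gives
\[
\Re S_{pq}(u)-S_{pq}(m)\le-n\sum_xr_x(1-\cos\theta_x)\Big(E'_x-2\sum_{x'=p}^qJ_{xx'}r_{x'}\Big).
\]
The inner sum is at most $1-1/\rho$, so the last bracket is at least $1/\rho$. This is (\ref{circ}).

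By (\ref{circ}), each variable in (\ref{Phin}) contributes a factor not exceeding
\[
\rho\int_{-\pi}^\pi e^{-\rho^2r_x(1-\cos\theta)}d\theta\le C\min(\rho,r_x^{-1/2})\le C(1+m_x).
\]
The last step is checked separately for $m_x\le\rho/2$ and $m_x>\rho/2$. This proves (\ref{Phib}) for $m\in[1,\rho)^d$.
For a general $m\in I^d$, raise to $1$ all the coordinates that are less than $1$. This increases $S_{pq}$ by at most $C$,
because the $g_x$ are uniformly bounded on $[0,1]$ and the other terms of (\ref{Spq}) are nonincreasing in each coordinate.

(ii) Let $v_x=re^{-2\pi i/3}$, so that $z_x=1+(r/\rho)e^{i\pi/3}$. Then
\[
\frac d{dr}\Re f(v_x)=r^2\,\Re\frac1{z_x}\ge\frac{r^2}{2(1+r/\rho)},\qquad\hbox{whence}\qquad
\Re f(v_x)\ge c\min(r^3,\rho r^2).
\]
We have $\Re v_x\le0$, and $\Re\ell(v_x)\le0$ because $|z_x|\ge1$. Hence the last three terms of (\ref{Spq}), and the
bonds joining a real coordinate to a non-real one, contribute nonnegative amounts to $\Re S_{pq}(v)-S_{pq}(v^\circ)$.
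Apart from the terms $\Re f(v_x)$, what remains is at least $-C(1+|v-v^\circ|^2)$. For large $n$ the lower bound for
$\Re f$ absorbs it, and (ii) follows. $\quad\Box$

\medskip
\textbf{Proof of Lemma \ref{l:gain}.}

Call a site $x$ admissible if $v_x\le\rho/2-1$, and let $e_x$ be the corresponding unit vector. Among $v$ and the points
$v+e_x$ with admissible $x$, let $m$ be one with the smallest value of $S_{pq}=S_{pq}(\,\cdot\,;a,b)$. Put
$\delta=S_{pq}(v)-S_{pq}(m)\ge0$. Define the nonnegative numbers
\[
h_x^-=\begin{cases}t_{x-1}v_{x-1},&x>p,\\ t_{p-1}\rho+a,&x=p,\end{cases}\qquad
h_x^+=\begin{cases}t_xv_{x+1},&x<q,\\ b,&x=q.\end{cases}
\]
On $[0,\rho/2]$ we have $f'(u)\le2u^2$ and $\ell'(u)\ge1$. Hence, for admissible $x$,
\[
-\delta\le S_{pq}(v+e_x)-S_{pq}(v)\le C(1+v_x)^2-h_x^--h_x^+ ,
\]
that is,
\begin{equation}\label{step}
h_x^-+h_x^+\le\delta+C(1+v_x)^2 .
\end{equation}
Start from a site where $v_x=0$ and move in both directions. Since $t_p,\dots,t_{q-1}$ are positive, (\ref{step}) bounds
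each coordinate in terms of the preceding one. So every coordinate that we reach through admissible sites is at most
$C(1+\delta)^{2^D}$.

Put $R=|v|+a+b+t_{p-1}\rho$. If we reach a site that is not admissible, then $\rho\le C(1+\delta)^{2^D}$. Otherwise
(\ref{step}) applies at all sites, including $p$ and $q$, and $R\le C(1+\delta)^{2^D}$. Since $R\le C\rho^9$, in both cases
$\delta\ge cR^\kappa-1$. Finally, $|m|\le R+1$, so the term $D\log(1+|m|)$ is absorbed by a change of $c$ and $C$. $\quad\Box$

\section{Proof of Theorem \ref{thm:2}}
As in \cite{Sos}, we study the edge through Laplace transforms of the spectrum. Put
\[
G(\tau)=e^{\tau(H_n-2)},\qquad \xi_j=\rho^2(\lambda_j-2),\qquad X_\theta=\Tr G(\theta\rho^2)=\sum_je^{\theta\xi_j},
\]
and write $\|\cdot\|_r$ for the $L^r$ norm of a random variable. In this section the constants do not depend on the
$\sigma_x$. The following lemma rests on a comparison of moments with a smaller GUE, of the kind used in \cite{BvH}.

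\begin{lemma}\label{l:mom}
Fix $L>0$ and an integer $r\ge1$. Let $\varepsilon$ be a diagonal matrix that is constant on each block and has entries in $[-1,1]$.
For the Gaussian matrix (\ref{H})--(\ref{J}) and $0\le\tau\le L\rho^2$
\begin{gather}
\|G_{jk}(\tau)\|_r\le C(1+\tau)^{-3/2},\label{m1}\\
\E\Tr G(\tau)\ge cn(1+\tau)^{-3/2},\qquad \mathbf{Var}\,\Tr\varepsilon G(\tau)\le Cn(1+\tau)^{-3/2},\label{m2}\\
|\E\Tr\varepsilon G(\tau)|\le C\quad\hbox{if}\quad\Tr\varepsilon=0.\label{m3}
\end{gather}
The bound (\ref{m1}) also holds for independent entries satisfying (\ref{dom}), even if $\E|W_{jk}|^2<1$.
\end{lemma}

\textbf{Proof.} Let $M$ be an $n\times n$ GUE matrix with entries of variance $1/n$, and let
\[
\chi(\tau)=\int_{-2}^2e^{\tau(\lambda-2)}\frac{\sqrt{4-\lambda^2}}{2\pi}\,d\lambda
=e^{-2\tau}\sum_{j\ge0}\frac{\tau^{2j}}{j!(j+1)!}.
\]
Then $\chi(\tau)$ is comparable to $(1+\tau)^{-3/2}$, and $|\chi'(\tau)|\le C(1+\tau)^{-5/2}$. By \cite{HT},
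\[
\E\Tr e^{\tau M}=ne^{\tau^2/2n}\sum_{j=0}^{n-1}\frac{\tau^{2j}}{j!(j+1)!}\prod_{i=1}^j\Big(1-\frac in\Big).
\]
The product is at most $e^{-j^2/2n}$, and $\tau^2-j^2\le2\tau(\tau-j)$. Hence, for $\tau=O(\rho^2)$,
\begin{equation}\label{GUE}
\E\Tr e^{\tau(M-2)}\le n\chi(\tau e^{-\tau/2n})\,e^{\tau^3/4n^2}\le n\chi(\tau)+C\le Cn(1+\tau)^{-3/2}.
\end{equation}
The correlation kernel of $M$ is an orthogonal projection. Therefore $\mathbf{Var}\,\Tr\varphi(M)\le\E\Tr\varphi(M)^2$
for real $\varphi$, and each correlation function is at most the product of one-point functions. With (\ref{GUE}) this gives
\begin{equation}\label{GUE2}
\mathbf{Var}\,\Tr e^{\tau(M-2)}+\|\Tr e^{\tau(M-2)}\|_r\le Cn(1+\tau)^{-3/2}.
\end{equation}

Expand a product of traces of powers of $H_n$ by the Wick formula. Each pairing defines a graph whose vertices are the
free indices and whose edges are the pairs. Its contribution is the corresponding contribution for $M$, multiplied by
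the sum of $\prod_{\mathrm{edges}}J_{xx'}$ over all assignments of blocks to the vertices. For a connected graph this sum
is at most $D$: bound the factors outside a spanning tree by $1$ and use that $J$ is stochastic. For a tree the sum
equals $D$. If a factor $\varepsilon$ with $\Tr\varepsilon=0$ is inserted, the sum for a tree is $0$.

The trees contribute $n\chi(\tau)$ to (\ref{GUE}), and covariances involve only connected graphs. So (\ref{m2}) and
(\ref{m3}) follow from (\ref{GUE}) and (\ref{GUE2}). We also get $\|\Tr G(\tau)\|_r\le Cn(1+\tau)^{-3/2}$.

The law of $H_n$ is invariant under block diagonal unitary conjugation. Thus $G_{jj}$ has the law of $(G\psi,\psi)$, where
$\psi$ is an independent uniform unit vector of the block containing $j$. Diagonalizing this block of $G\ge0$ and
using the Minkowski inequality, we get $\|G_{jj}\|_r\le Cn^{-1}\|\Tr G\|_r$. Since $|G_{jk}|^2\le G_{jj}G_{kk}$,
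(\ref{m1}) follows. Finally, $\E G_{jj}^r$ is a series with nonnegative coefficients in the mixed moments of the entries.
Under (\ref{dom}) each of these moments lies between $0$ and its Gaussian value. $\quad\Box$

\begin{lemma}\label{l:soft}
Let $H_n$ and $H'_n$ be two sequences of random matrices such that $\E X_\theta$ and $\E X'_\theta$ are bounded for each
$\theta>0$. Suppose that
\begin{equation}\label{close}
\E\varphi(X_{\theta_1},\dots,X_{\theta_r})-\E\varphi(X'_{\theta_1},\dots,X'_{\theta_r})\to0
\end{equation}
for all $r$, all $\theta_i>0$ and all smooth $\varphi$ of compact support. If $\mathbf P\{\xi'_k\le s\}$ converges to a
continuous function of $s$, then $\mathbf P\{\xi_k\le s\}$ converges to the same function.
\end{lemma}

\textbf{Proof.} Let $\mu_n=\sum_je^{\xi_j}\delta_{\xi_j}$, so that $X_\theta=\int e^{(\theta-1)\xi}d\mu_n$. We have
\[
\int_{|\xi|>R}e^{(\theta-1)\xi}d\mu_n\le e^{-\theta R/2}(X_{\theta/2}+X_{3\theta/2}).
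\]
Hence $\mu_n$ and $\mu_n'$ are tight as random finite measures. Along a subsequence on which they converge in law, the
$X_\theta$ and $X'_\theta$ converge jointly to the corresponding integrals of the limits. These integrals with rational
$\theta>0$ determine a measure, so by (\ref{close}) the two limits have the same law. Therefore
$\cN_n(s)=\int_{\xi>s}e^{-\xi}d\mu_n$ and $\cN'_n(s)$ have the same limiting law along the subsequence for all but countably
many $s$. Monotonicity in $s$ and the continuity of the limit remove the exceptions. $\quad\Box$

\medskip
We start with assertion (1). Continuity is part of Theorem \ref{thm:1}. By (\ref{m1}),
$\mathbf P\{\xi_1>s\}\le e^{-s}\E X_1\le Ce^{-s}$, so $F^{(k)}(+\infty)=1$.
Fix $\theta\in(0,1)$. By (\ref{m1}), (\ref{m2}) and the Chebyshev inequality, for large $n$ we have
\[
X_{2\theta}\ge c\theta^{-3/2},\qquad X_\theta\le C\theta^{-3/2},\qquad \xi_1\le1/\theta
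\]
with probability at least $1-C\theta^{3/2}$, where the constants do not depend on $\theta$. On this event
$X_{2\theta}\le(k-1)e^2+e^{\theta\xi_k}X_\theta$. If $\theta$ is small enough, this forces $\xi_k\ge-C/\theta$. Hence $F^{(k)}(-\infty)=0$.

We turn to assertion (2). By Theorem \ref{thm:1} and a diagonal argument, it suffices to find the limiting law of
$\cN_n(s)$ when the $t_x$ depend on $n$, $\max\sigma_x\to0$, and either $\max t_x\to0$ or $\min t_x\to\infty$.

In the first case put $\tau_i=\theta_i\rho^2$ and $\mathcal F=\varphi(X_{\theta_1},\dots,X_{\theta_r})$. Let
$\varepsilon$ be equal to $1$ on block $x$, to $-1$ on block $x+1$, and to $0$ elsewhere. Differentiating the Gaussian law, we get
\begin{align*}
\frac{\partial\,\E\mathcal F}{\partial\sigma_x}
&=-\frac1{2n}\sum_{j,k}\varepsilon_{jj}\varepsilon_{kk}\,\E\frac{\partial^2\mathcal F}{\partial H_{jk}\partial H_{kj}}\\
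&=-\frac1{2n}\,\E\Big\{\sum_i\partial_i\varphi\;\tau_i\int_0^{\tau_i}
\Tr\varepsilon G(\tau)\;\Tr\varepsilon G(\tau_i-\tau)\,d\tau\\
&\hspace{2.3cm}+\sum_{i,i'}\partial_i\partial_{i'}\varphi\;\tau_i\tau_{i'}\,
\Tr\varepsilon G(\tau_i)\varepsilon G(\tau_{i'})\Big\}.
\end{align*}
By (\ref{m2}) and (\ref{m3}), $\|\Tr\varepsilon G(\tau)\|_2\le Cn^{1/2}\tau^{-3/4}$. So the first sum contributes at most
$C\sum_i\tau_i^{1/2}\le C\rho$. The trace in the second sum is bounded by $X_{\theta_i}X_{\theta_{i'}}$, so this sum
contributes at most $C\rho^4/n=C\rho$. Thus $\E\mathcal F$ differs from its value for $D$ independent GUE blocks by at most
$C\max t_x$. Lemma \ref{l:soft} and \cite{TW} give the first limit in (\ref{limits}).

In the second case we use \cite[Theorem 1.3]{LZ1} in the following form. Let a hermitian $N\times N$ matrix have entries
$\Pi_{jk}^{1/2}W_{jk}$, where the $W_{jk}$ are Gaussian as in (\ref{W}) and $\Pi$ is a symmetric stochastic matrix.
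Suppose that $(\Pi^l)_{jk}\le C/N$ for all $l\ge1$, and that $|N(\Pi^l)_{jk}-1|\le1/20$ for all $l\ge l_N$, where
$l_N=o(N^{1/3})$. Then any fixed number of its largest eigenvalues have the same limiting law as those of the $N\times N$ GUE.
For us $N=Dn$, and the entries of $\Pi^l$ are $(J^l)_{xx'}/n$. The matrix $J$ is positive definite, with spectral
gap at least $c\min\sigma_x$. So we can take $l_N$ of order $\rho/\min t_x=o(N^{1/3})$. Since $N^{2/3}=D^{2/3}\rho^2$, this
gives the second limit in (\ref{limits}).

To prove assertion (3), we replace the entries by Gaussian ones, one at a time. This is the Lindeberg method, used at the
spectral edge in \cite{TV,EYY}. At a given step write the matrix as $H^0+B$, where $B$ contains only the entry being
replaced and its symmetric partner. Consider $H^0+\gamma B$ with $0\le\gamma\le1$. Its entries satisfy (\ref{dom}), so
(\ref{m1}) holds for it. The Duhamel formula gives, for $1\le l\le4$,
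\[
\frac{d^l}{d\gamma^l}\Tr G(\tau)=(l-1)!\,\tau\int_{\tau_1+\dots+\tau_l=\tau,\ \tau_i\ge0}
\Tr BG(\tau_1)\cdots BG(\tau_l)\,d\tau_1\cdots d\tau_{l-1}.
\]
The matrix $B$ has at most two nonzero entries, and their $L^r$ norms are $O(n^{-1/2})$ for each $r$. The convolution of
$(1+\tau)^{-3/2}$ with itself on $\mathbb R_+$ is at most $C(1+\tau)^{-3/2}$. By the H\"older inequality with $\tau=\theta\rho^2$,
\[
\Big\|\frac{d^lX_\theta}{d\gamma^l}\Big\|_4\le Cn^{-l/2}\tau(1+\tau)^{-3/2}\le Cn^{-l/2}\rho^{-1}.
\]
Consequently $\E|d^4\mathcal F/d\gamma^4|\le Cn^{-2}\rho^{-1}$. Expand $\mathcal F$ in $\gamma$ at $0$ up to the third order.
The expectations of these terms are the same for both laws of the entry, since $B$ is independent of $H^0$ and the
moments of order at most three agree. There are $O(n^2)$ steps, so the total change of $\E\mathcal F$ is $O(\rho^{-1})$.
Lemma \ref{l:soft} and Theorem \ref{thm:1} complete the proof. $\quad\Box$

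\end{document}
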